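\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\snk}{\mathsf{t}}
\newcommand{\en}{\mathbf{e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Asymptotically midpoint uniformly convex norms]
{Asymptotically midpoint uniformly convex norms \\ and diamond networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a metric characterization of the Banach spaces which have an equivalent asymptotically midpoint uniformly convex norm, and we determine up to constants which moduli such a norm can have. We deduce that this renormability, with any given power type, is inherited through bi-Lipschitz embeddings. We prove that it is not inherited through coarse Lipschitz embeddings, even among separable reflexive spaces. In particular, it is characterized neither by the countably branching diamonds nor by any other family of unweighted graphs.
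\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Johnson and Schechtman \cite{JS} showed that a Banach space has an equivalent uniformly convex norm exactly when the binary diamond graphs do not embed into it with bounded distortion. The asymptotic version of this question concerns the countably branching diamonds $D^\omega_k$. The property of a norm which obstructs their embedding is asymptotic midpoint uniform convexity (AMUC), introduced in \cite{DKRRZ}. It is also the property behind Kalton's approximate midpoint estimates in \cite{K2} (see \cite{BL}). It follows from asymptotic uniform convexity (AUC), and for ten years it was unknown whether the two agree up to renorming. Examples of Baudier \cite{B2} and of OpenAI \cite{O1}, \cite{O2} now show that they do not. The spaces with an equivalent AMUC norm therefore form a class of their own, and one would like to recognize its members without having the norm in hand.

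We do this by means of \emph{diamond networks}. These are built like the graphs $D^\omega_k$, except that an edge may be cut into finitely many pieces before it is replaced by a diamond, and different branches may be cut differently. The \emph{depth} of a network is the average number of diamonds surrounding a point of a geodesic, and \emph{network $q$-convexity} is an inequality for Lipschitz maps defined on networks. Precise definitions are in Section 2.

\begin{theorem}\label{main1}
Let $X$ be a Banach space.
\begin{enumerate}[(i)]
\item $X$ has an equivalent AMUC norm if and only if, for each $C$, the diamond networks which embed into $X$ with distortion at most $C$ have bounded depth.
\item For $1\le q<\infty$, $X$ has an equivalent $q$-AMUC norm if and only if it is network $q$-convex.
\end{enumerate}
\end{theorem}

Neither separability nor reflexivity is assumed. The method is the one by which Causey \cite{C}, following Pisier \cite{P}, characterized $p$-asymptotic uniform smoothability. One assigns to a vector the value of a game which starts there, obtains convexity by combining two strategies, obtains the asymptotic estimate by grafting infinitely many strategies onto a common root, and takes a level set as the new ball. In \cite{C}, two strategies are combined by playing them at the same time. That is not possible here, because the average of two separated sequences need not be separated. We play them one after the other instead, and this is the reason that edges must be cut.

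\begin{theorem}\label{main2}
If a Banach space $X$ bi-Lipschitz embeds into an AMUC (resp.\ $q$-AMUC) Banach space, then $X$ has an equivalent AMUC (resp.\ $q$-AMUC) norm.
\end{theorem}

Theorem \ref{main2} cannot be reduced to a linear statement by differentiation, since AMUC spaces can fail the Radon--Nikod\'ym property and even the point of continuity property \cite{B2}. The closest earlier result to Theorem \ref{main1} is the following.

\begin{theorem}\cite{BCD}\label{known}
The graphs $D^\omega_k$ do not embed with bounded distortion into any space with an equivalent AMUC norm. They do embed with bounded distortion into every separable reflexive space which has an unconditional asymptotic structure and no equivalent AUC norm.
\end{theorem}

By \cite{O1}, unconditionality cannot be dropped from the second statement. The space constructed there is AMUC, however, and so it leaves open the converse of the first statement: must a space which does not contain the diamonds have an equivalent AMUC norm? We show that the answer is negative, and that no other choice of graphs will do.

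\begin{theorem}\label{main3}
There exist separable reflexive Banach spaces $X$ and $Y$ such that
\begin{enumerate}[(i)]
\item $X$ has no equivalent AMUC norm,
\item $Y$ is $2$-AMUC,
\item $X$ coarse Lipschitz embeds into $Y$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{main4}
Every embedding of $D^\omega_k$ into this space $X$ has distortion at least $10^{-4}\sqrt{k}$. Moreover, there is no family of uniformly discrete metric spaces which embeds with bounded distortion into precisely those separable reflexive spaces that have no equivalent AMUC norm.
\end{corollary}

Thus the test spaces in Theorem \ref{main1} must be allowed to have arbitrarily short edges.

We record the other ideas on which we draw. Renormings were obtained from a metric inequality by Mendel and Naor \cite{MN}, and a local inequality for binary diamonds, due to Eskenazis, Mendel and Naor, is described in \cite{E}. The passage between bounded martingales and families of geodesics is Ostrovskii's \cite{Os}. Networks are weighted, inhomogeneous relatives of Swift's bundle graphs \cite{S}, and metric descriptions of related ordinal indices are given in \cite{BLP}. The norms of Section 4 are variants of the path cost norms of \cite{O2}. The use in Section 5 of sections which are Lipschitz up to a small additive error goes back to Kalton \cite{K1}, and gluing across scales appears in \cite{B1} and \cite{K1}.

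\section{Definitions and main theorems}

Banach spaces are real, and are infinite dimensional unless we say otherwise. For a sequence $(y_n)$ in a metric space, let $\sep(y_n)=\inf_{n\neq n'}d(y_n,y_{n'})$. A map into a Banach space has \emph{distortion at most} $C$ if some multiple $f$ of it satisfies $d(p,p')/C\le\|f(p)-f(p')\|\le d(p,p')$ for all $p,p'$. A map $F$ between Banach spaces is a \emph{coarse Lipschitz embedding} if there are $A,B>0$ such that
$$A^{-1}\|x-x'\|-B\le \|F(x)-F(x')\|\le A\|x-x'\|+B$$
for all $x,x'$. As in \cite{DKRRZ}, let
$$\tilde\delta_X(t)=\inf_{x\in S_X}\ \sup_{Z}\ \inf_{y\in S_Z}\ \max\{\|x+ty\|,\|x-ty\|\}-1,$$
where $Z$ runs over the closed subspaces of finite codimension. This function is nondecreasing. We say $X$ is \emph{AMUC} if $\tilde\delta_X(t)>0$ for all $t>0$, and $q$-\emph{AMUC} if $\inf_{0<t\le 1}\tilde\delta_X(t)/t^q>0$. Replacing the maximum by $\|x+ty\|$ gives the definition of AUC.

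It is more convenient for us to use sequences. For $0\le t\le1$, let
$$\mu_X(t)=\inf\bigl\{1-\|x\| : \|x\pm y_n\|\le 1\text{ for all }n,\ \sep(y_n)\ge t\bigr\}.$$
The set is nonempty, since $B_X$ contains a $1$-separated sequence. The next proposition is essentially known (see \cite{DKRRZ}). It shows that $X$ is AMUC if and only if $\mu_X>0$ on $(0,1]$, and $q$-AMUC if and only if $\inf_{0<t\le1}\mu_X(t)/t^q>0$.

\begin{proposition}\label{moduli}
\begin{enumerate}[(i)]
\item For $0<t\le1/2$, $\mu_X(t/2)\le\tilde\delta_X(t)\le\mu_X(2t)$.
\item If $0\le t\le 1$, $\|x\pm y_n\|\le1$ for all $n$, and $\sep(y_n)\ge 2t$, then
$$\|x\|+\mu_X(t)\le\sup_n\tfrac12\bigl(\|x+y_n\|+\|x-y_n\|\bigr).$$
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ Fix $\tilde\delta_X(t)<\delta\le1$. There is $x\in S_X$ such that every subspace of finite codimension contains a unit vector $y$ with $\|x\pm ty\|\le1+\delta$. Choose such vectors $y_n$ recursively, each in the kernels of norming functionals of its predecessors. Then $\sep(y_n)\ge1$, and division by $1+\delta$ gives $\mu_X(t/2)\le 1-(1+\delta)^{-1}\le\delta$.

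Now suppose $\|x\pm y_n\|\le1$ and $\sep(y_n)\ge2t$. Write $x=\|x\|\hat x$ with $\hat x\in S_X$. The set $K=\{y:\|x\pm y\|\le1\}$ is bounded, convex and symmetric. Fix $Z$ of finite codimension and $0<\xi<t$. For suitable $n\ne n'$, the vector $\frac12(y_n-y_{n'})\in K$ is at distance less than $\xi$ from $Z$. Its norm is at least $t$. Shrinking it to norm $t$, we find a member of $K$ within $2\xi$ of $ty$ for some $y\in S_Z$. Then $\|\hat x\pm ty\|\le 1+(1-\|x\|)+2\xi$. Hence $\tilde\delta_X(t)\le1-\|x\|$.

$(ii)$ Let $\rho_0$ be the supremum and fix $\xi>0$. Pass to a subsequence along which $\|x+y_n\|$ and $\|x-y_n\|$ each vary by at most $\xi$, and put $z_n=\frac12(y_{n+1}-y_1)$. Then $\sep(z_n)\ge t$ and $\|x\pm z_n\|\le\rho:=\min\{1,\rho_0+\xi\}$. With $\hat x$ as above, $x'=x+(1-\rho)\hat x$ satisfies $\|x'\pm z_n\|\le1$. Therefore $\mu_X(t)\le1-\|x'\|=\rho-\|x\|$.
\end{proof}

A \emph{diamond network}, or simply \emph{network}, is a directed graph $\Gamma$ with positive edge lengths, a source $\src$, a sink $\snk$, and a length $\ell(\Gamma)$. The networks form the smallest class which is closed under the following rules.
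\begin{enumerate}[(a)]
\item A single \emph{edge} of length $\ell$ is a network of length $\ell$.
\item Given networks $\Gamma_1,\ldots,\Gamma_r$, identify the sink of each with the source of the next. The result is a \emph{chain}, of length $\sum_i\ell(\Gamma_i)$.
\item Given networks $\Gamma^+_n,\Gamma^-_n$, $n\in\nn$, all of length $\ell/2$, form the chain of $\Gamma_n^+$ and $\Gamma_n^-$. Call this the $n$th \emph{branch}, and call the vertex where its two \emph{halves} meet $m_n$. Identify the sources of all the branches, and also their sinks. The result is a \emph{bundle}, of length $\ell$.
\end{enumerate}
We regard the construction as part of the network, and argue by induction on it.

A \emph{route} is a directed path from $\src$ to $\snk$. By induction, every vertex lies on a route, and every route has length $\ell(\Gamma)$ and crosses only finitely many of the bundles used in the construction. All directed paths from $\src$ to a vertex $p$ have the same length $h(p)$, the \emph{height} of $p$. We give the vertex set the shortest path metric $d$, ignoring directions. Then $d(p,p')\ge|h(p)-h(p')|$, with equality when $p,p'$ lie on one route. A network used in the construction of $\Gamma$ meets the rest of $\Gamma$ only in its source and sink, so it sits isometrically in $\Gamma$. In a bundle of length $\ell$, $d(m_n,m_{n'})=\ell$ for $n\neq n'$.

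Let
$$w(\Gamma)=\inf_\gamma\sum_{\Delta\in\gamma}\ell(\Delta),$$
where $\gamma$ runs over the routes and $\Delta$ over the bundles crossed by $\gamma$. The \emph{depth} of $\Gamma$ is $w(\Gamma)/\ell(\Gamma)$. For example, $D_0^\omega$ is an edge of length $1$, and $D^\omega_{k+1}$ is the bundle all of whose halves are copies of $D^\omega_k$. The depth of $D^\omega_k$ is $k$.

Let $f$ be a $1$-Lipschitz map from $\Gamma$ into a metric space $M$. For a bundle $\Delta$ of $\Gamma$ with middle vertices $m_n$, put $\sigma_f(\Delta)=\sep(f(m_n))/\ell(\Delta)\in[0,1]$. For nondecreasing $\psi:[0,1]\to[0,\infty)$, define
$$E_\psi(f)=\inf_\gamma\sum_{\Delta\in\gamma}\ell(\Delta)\,\psi(\sigma_f(\Delta)),\qquad \en_\psi(M)=\sup_{\Gamma,f}\frac{E_\psi(f)}{\ell(\Gamma)}.$$
We say $M$ is \emph{network $q$-convex} if $\en_\psi(M)<\infty$ for $\psi(t)=t^q$. The quantity $E_\psi$ vanishes on an edge and is additive over a chain. On a bundle,
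\begin{equation}\label{rec}
E_\psi(f)=\ell(\Gamma)\psi(\sigma_f(\Gamma))+\inf_n\bigl(E_\psi(f|_{\Gamma_n^+})+E_\psi(f|_{\Gamma_n^-})\bigr).
\end{equation}
The same rules, with $\psi\equiv1$, hold for $w$. Multiplying both $f$ and all lengths by $\lambda>0$ multiplies $E_\psi$ and $w$ by $\lambda$.

If $M=X$ is a Banach space, the \emph{velocity} of $f$ is $v(f)=(f(\snk)-f(\src))/\ell(\Gamma)\in B_X$. On a bundle with $v(f)=x$, there are vectors $y_n$ such that
\begin{equation}\label{vel}
v(f|_{\Gamma_n^\pm})=x\pm y_n,\qquad \sep(y_n)=2\sigma_f(\Gamma).
\end{equation}
Conversely, maps with velocities $x\pm y_n$ on networks of one length can be translated so as to form a map on their bundle. Any finitely many maps can be translated to form a map on a chain. The resulting maps are $1$-Lipschitz, since this can be checked on edges.

One may view a pair $(\Gamma,f)$ as a strategy in a game played on a segment of $X$. Player I may replace a segment by a broken line, or may offer a sequence of midpoints for it. In the second case Player I is paid according to their separation, and Player II chooses one of them. Then $E_\psi(f)$ is the payment which the strategy guarantees. The following lemma will turn the value of this game into a norm.

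\begin{lemma}\label{level}
Let $g:B_X\to[0,1]$ be even and concave, and let $\varphi:[0,1]\to[0,\infty)$ be nondecreasing. Suppose that whenever $x\pm y_n\in B_X$ for all $n$,
\begin{equation}\label{gain}
\sup_n\Bigl(g(x)-\tfrac12\bigl(g(x+y_n)+g(x-y_n)\bigr)\Bigr)\ge\varphi\bigl(\tfrac12\sep(y_n)\bigr).
\end{equation}
Then there is a norm $|\cdot|$ on $X$ with $4\|\cdot\|\le|\cdot|\le5\|\cdot\|$ and $\mu_{(X,|\cdot|)}(t)\ge\frac12\varphi(t/10)$ for $0\le t\le1$.
\end{lemma}

\begin{proof}
Evenness and concavity give $0\le g(0)-g(x)\le\|x\|$. If $x\neq x'$ lie in $\frac14B_X$, then $x'=(1-\lambda)x+\lambda z$ with $\lambda=\frac43\|x-x'\|$ and $z\in B_X$, so $g(x')\ge g(x)-\lambda$. Thus
$$\Phi(x)=4\|x\|+g(0)-g(x)$$
is even and convex, is $8$-Lipschitz on $\frac14B_X$, and satisfies $4\|x\|\le\Phi(x)\le5\|x\|$. The set $\{x\in B_X:\Phi(x)\le1\}$ is therefore the closed unit ball of a norm $|\cdot|$ with $4\|\cdot\|\le|\cdot|\le5\|\cdot\|$, and $\Phi=1$ on the unit sphere of this norm.

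Suppose $|x\pm y_n|\le1$ and $|y_n-y_{n'}|\ge t$ for $n\ne n'$. In the original norm, $\sep(y_n)\ge t/5$. By \eqref{gain} and the convexity of $\|\cdot\|$, we have $\Phi(x)\le1-\varphi(t/10)$. Writing $x=|x|\hat x$ with $|\hat x|=1$, we obtain
$$\varphi(t/10)\le\Phi(\hat x)-\Phi(x)\le8\|\hat x-x\|\le2(1-|x|).\qedhere$$
\end{proof}

For $0<\ee\le1$, let $\psi_\ee$ be the indicator function of $[\ee,1]$.

\begin{theorem}\label{renorming}
Let $X$ be a Banach space.
\begin{enumerate}[(i)]
\item $\en_{\mu_X}(X)\le1$.
\item If $0<K<\infty$ and $\en_\psi(X)\le K$, then there is a norm $|\cdot|$ on $X$ with $4\|\cdot\|\le|\cdot|\le5\|\cdot\|$ and $\mu_{(X,|\cdot|)}(t)\ge\psi(t/10)/(2K)$ for $0\le t\le1$.
\item If $\en_{\psi_\ee}(X)<\infty$ for every $0<\ee\le1$, then $X$ has an equivalent AMUC norm.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ Write $E=E_{\mu_X}$. We show by induction that every $1$-Lipschitz $f:\Gamma\to X$ satisfies
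$$\|f(\snk)-f(\src)\|+E(f)\le\ell(\Gamma).$$
This is clear for an edge, and it passes to chains by the triangle inequality. For a bundle of length $\ell$, Proposition \ref{moduli}$(ii)$, \eqref{vel} and the inductive hypothesis give
\begin{align*}
\|f(\snk)-f(\src)\|+\ell\mu_X(\sigma_f(\Gamma))&\le\sup_n\bigl(\|f(m_n)-f(\src)\|+\|f(\snk)-f(m_n)\|\bigr)\\
&\le\ell-\inf_n\bigl(E(f|_{\Gamma_n^+})+E(f|_{\Gamma_n^-})\bigr).
\end{align*}
We conclude by \eqref{rec}.

$(ii)$ For $x\in B_X$, let $g_\psi(x)$ be the supremum of $E_\psi(f)$ over all networks $\Gamma$ of length $1$ and all $1$-Lipschitz $f:\Gamma\to X$ with velocity $x$. A single edge is always available, so $0\le g_\psi\le K$. Replacing $f$ by $-f$ shows that $g_\psi$ is even.

Let $f,f'$ be admissible for $x,x'$, and let $0<\lambda<1$. Scale them by $\lambda$ and $1-\lambda$ and form the chain. The resulting map has velocity $\lambda x+(1-\lambda)x'$, and its value of $E_\psi$ is $\lambda E_\psi(f)+(1-\lambda)E_\psi(f')$. Hence $g_\psi$ is concave.

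Suppose $x\pm y_n\in B_X$ for all $n$, and fix $\xi>0$. Choose $f_n^\pm$ admissible for $x\pm y_n$ with $E_\psi(f_n^\pm)>g_\psi(x\pm y_n)-\xi$. Scale these maps by $1/2$ and form the bundle. By \eqref{rec} and \eqref{vel},
$$g_\psi(x)\ge\psi\bigl(\tfrac12\sep(y_n)\bigr)+\inf_n\tfrac12\bigl(g_\psi(x+y_n)+g_\psi(x-y_n)\bigr)-\xi.$$
Thus Lemma \ref{level} applies to $g=g_\psi/K$ and $\varphi=\psi/K$.

$(iii)$ For $i\in\nn$, let $c_i=2^{-i}(1+\en_{\psi_{1/i}}(X))^{-1}$, and put $g=\sum_ic_ig_{\psi_{1/i}}$. This function is even and concave, with values in $[0,1]$. By concavity, each summand makes a nonnegative contribution to the expression in \eqref{gain}, for every $n$. So \eqref{gain} holds with $\varphi=\sup_ic_i\psi_{1/i}$, which is positive on $(0,1]$. Apply Lemma \ref{level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} and Theorem \ref{main1}$(ii)$]
Let $F:X\to Y$ satisfy $\|x-x'\|/C\le\|F(x)-F(x')\|\le\|x-x'\|$, and put $\psi(t)=\mu_Y(t/C)$. If $f:\Gamma\to X$ is $1$-Lipschitz, so is $F\circ f$, and $\sigma_{F\circ f}\ge\sigma_f/C$ on every bundle. By Theorem \ref{renorming}$(i)$, $\en_\psi(X)\le1$. By Theorem \ref{renorming}$(ii)$, $X$ has an equivalent norm with
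$$\mu_{(X,|\cdot|)}(t)\ge\tfrac12\,\mu_Y\bigl(t/(10C)\bigr).$$
This proves Theorem \ref{main2}. Taking for $Y$ a $q$-AMUC renorming of $X$, the bound $\en_\psi(X)\le1$ shows that $X$ is network $q$-convex. The converse is Theorem \ref{renorming}$(ii)$ with $\psi(t)=t^q$.
\end{proof}

\begin{rem}\upshape
Networks are countable. Hence $X$ has an equivalent AMUC (resp.\ $q$-AMUC) norm as soon as each of its separable subspaces does.
\end{rem}

\section{An aside on straight embeddings}

If $X$ has no equivalent AMUC norm, Theorem \ref{renorming}$(iii)$ supplies Lipschitz maps which separate the middle vertices of many bundles. Such maps may still collapse other pairs of vertices. In this section we repair them and finish the proof of Theorem \ref{main1}.

Fix $0<\ee\le1$. We call a $1$-Lipschitz map $f:\Gamma\to X$ \emph{faithful} if
$$\ee\, d(p,p')\le5\bigl(\|f(p)-f(p')\|+|h(p)-h(p')|\bigr)$$
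for all vertices $p,p'$. We call it \emph{straight} if, for all $p$,
$$\|f(p)-f(\src)-h(p)v(f)\|\le\tfrac\ee2\min\{h(p),\ell(\Gamma)-h(p)\}.$$

\begin{lemma}\label{straight}
\begin{enumerate}[(i)]
\item A $1$-Lipschitz map on an edge is faithful. A map on a chain is faithful if it is faithful on each link.
\item If $f:\Gamma\to X$ is faithful and $0<\theta<1$, there is a straight, faithful $f':\Gamma'\to X$ with $\ell(\Gamma')=\ell(\Gamma)$, $v(f')=v(f)$ and $w(\Gamma')=\theta w(\Gamma)$.
\item If $\Gamma$ is a bundle, $f$ is straight and faithful on each half, and $\sigma_f(\Gamma)\ge\ee$, then $f$ is faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Vertices in different links lie on a common route, so their distance is the difference of their heights.

$(ii)$ Let $\ell=\ell(\Gamma)$ and $x=v(f)$. Form the chain consisting of an edge of length $(1-\theta)\ell/2$, then $M$ copies of $(\Gamma,f)$ scaled by $\theta/M$, and then another edge of length $(1-\theta)\ell/2$. Give both edges velocity $x$. The resulting map $f'$ is faithful by $(i)$, and $w(\Gamma')=\theta w(\Gamma)$. The vector $f'(p)-f'(\src)-h(p)x$ is zero at the ends of every link. At a vertex $p$ of one of the copies, its norm is at most $2\ell/M$, while $\min\{h(p),\ell-h(p)\}\ge(1-\theta)\ell/2$. So $f'$ is straight when $M$ is large.

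$(iii)$ By $(i)$, we need only consider vertices $p,p'$ on different branches, say the $n$th and the $n'$th. Let $r,r'$ be their heights and $\ell=\ell(\Gamma)$. Put $\tau=\min\{r,\ell-r\}$ and $\tau'=\min\{r',\ell-r'\}$, and assume $\tau\ge\tau'$. With $x,y_n$ as in \eqref{vel}, straightness on the halves gives
$$\|f(p)-f(\src)-rx-\tau y_n\|\le\ee\tau/2,\qquad \|f(p')-f(\src)-r'x-\tau'y_{n'}\|\le\ee\tau/2.$$
Now $\|x\|,\|y_{n'}\|\le1$, $\|y_n-y_{n'}\|\ge2\ee$, and $|\tau-\tau'|\le|r-r'|$. Therefore
$$\|f(p)-f(p')\|\ge\ee\tau-2|r-r'|.$$
Travelling through whichever of $\src,\snk$ is nearer to $p$ shows that $d(p,p')\le2\tau+|r-r'|$. Together these give $\ee\, d(p,p')\le2\|f(p)-f(p')\|+5|r-r'|$.
\end{proof}

\begin{proposition}\label{repair}
For every $1$-Lipschitz $f:\Gamma\to X$ and every $0<\theta<1$, there is a faithful $f':\Gamma'\to X$ with $\ell(\Gamma')=\ell(\Gamma)$, $v(f')=v(f)$, and $w(\Gamma')\ge\theta E_{\psi_\ee}(f)$.
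\end{proposition}

\begin{proof}
We use induction on $\Gamma$, for all $\theta$ at once. Edges and chains are handled by Lemma \ref{straight}$(i)$. Let $\Gamma$ be a bundle.

If $\sigma_f(\Gamma)<\ee$, then $E_{\psi_\ee}(f)\le E_{\psi_\ee}(f|_{\Gamma_1^+})+E_{\psi_\ee}(f|_{\Gamma_1^-})$ by \eqref{rec}. Apply the inductive hypothesis to these two halves and form their chain.

If $\sigma_f(\Gamma)\ge\ee$, apply to every half first the inductive hypothesis and then Lemma \ref{straight}$(ii)$, each with $\sqrt\theta$. Form the bundle $\Gamma'$ of the results. The velocities of the halves have not changed, so $\sigma_{f'}(\Gamma')\ge\ee$, and $f'$ is faithful by Lemma \ref{straight}$(iii)$. The bound on $w(\Gamma')$ follows from \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}$(i)$]
Suppose $\Gamma$ embeds into $X$ with distortion at most $C$. We may take the embedding $f$ to be $1$-Lipschitz with $\sigma_f\ge1/C$ on every bundle. Theorem \ref{renorming}$(i)$ gives
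\begin{equation}\label{depth}
\operatorname{depth}(\Gamma)\cdot\mu_X(1/C)\le1.
\end{equation}
Applied to an equivalent AMUC norm, this proves one implication.

Suppose now that $X$ has no equivalent AMUC norm. Let $X_0$ be a closed hyperplane of $X$, so that $X$ is isomorphic to $X_0\oplus_1\rr$. For any norm on $X_0$, we have $\mu_{X_0\oplus_1\rr}(t)\ge\mu_{X_0}(t/4)$. Indeed, a bounded $t$-separated sequence in the sum has a subsequence whose $X_0$ components are $t/2$-separated, and we may use Proposition \ref{moduli}$(ii)$ in $X_0$ and convexity in $\rr$. It follows that $X_0$ has no equivalent AMUC norm either.

By Theorem \ref{renorming}$(iii)$, $\en_{\psi_\ee}(X_0)=\infty$ for some $\ee$. By Proposition \ref{repair}, there are faithful maps $f:\Gamma\to X_0$ on networks of arbitrarily large depth. Each map $p\mapsto(f(p),h(p))$ has distortion at most $10/\ee$ in $X_0\oplus_1\rr$.
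\end{proof}

\section{An observation on path norms}

In this section we construct the building blocks of the space $Y$ of Theorem \ref{main3}. They are modelled on \cite{O2}, where a norm is defined as the least cost of writing a vector as a Hilbert space vector plus a combination of paths. We replace the Hilbert space by an $\ell_2$ sum of spaces $\ell_1^{2n}$, which will be essential in the next section.

Fix $N\in\nn$. Let $T$ be the set of sequences $((n_i,j_i))_{i=1}^r$ of pairs of positive integers with $0\le r\le N$, $n_1<\cdots<n_r$, and $j_i\le2n_i$. We write $s\le t$ if $s$ is an initial segment of $t$. If $s\in T$ has length less than $N$ and $n$ exceeds every $n_i$ occurring in $s$, we call
$$B(s,n)=\{s\smallfrown(n,j):1\le j\le2n\}$$
a \emph{block}. The blocks partition $T\setminus\{\varnothing\}$. Let $H$ be the space of functions $u$ on $T\setminus\{\varnothing\}$ for which
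$$\|u\|_H=\Bigl(\sum_B\Bigl(\sum_{t\in B}|u(t)|\Bigr)^2\Bigr)^{1/2}<\infty,$$
the outer sum being over all blocks. It is a separable, reflexive Banach lattice.

For $a\in\ell_1(T)$ and $t\neq\varnothing$, let $\hat a(t)=\sum_{s\ge t}a(s)$. Then
\begin{equation}\label{flow}
\|\hat a\|_H\le\sum_t|\hat a(t)|\le N\|a\|_1,\qquad\text{and}\qquad\sum_{t\in G}|\hat a(t)|\le\|a\|_1
\end{equation}
for every set $G$ of pairwise incomparable nodes, in particular for every block. Let $Y_N$ be $H$ with the norm
$$\|y\|=\inf\bigl\{(\|u\|_H^2+\|a\|_1^2)^{1/2}:y=u+\hat a\bigr\}.$$
We have $\|y\|\le\|y\|_H\le(N+1)\|y\|$ and $\|\hat a\|\le\|a\|_1$.

For $m\in\nn$, let $T^m$ be the finite set of nodes in which every $n_i$ is at most $m$. Each block is either contained in $T^m$, or is disjoint from it and has more than $2m$ elements. Let $P_m$ be multiplication by the indicator of $T^m$. For $t\in T$, let $\pi(t)$ be its longest initial segment lying in $T^m$, and for $a\in\ell_1(T)$, let $(\pi a)(s)=\sum_{\pi(t)=s}a(t)$. Then $P_m\hat a=\widehat{\pi a}$. So the $P_m$ are finite rank projections of norm at most $1$ on $Y_N$, and they converge strongly to the identity.

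\begin{lemma}\label{path}
If $x,y\in Y_N$ and $P_mx=x$, then
$$\|x\|^2+\tfrac1{116}\|(I-P_m)y\|^2\le\tfrac12\bigl(\|x+y\|^2+\|x-y\|^2\bigr).$$
\end{lemma}

\begin{proof}
Write $P=P_m$ and $F=T\setminus T^m$, and note that $F$ is closed under extension. Take any representations $x\pm y=u^\pm+\widehat{a^\pm}$. Put
$$z^\pm=(I-P)u^\pm,\qquad a=a^++a^-,\qquad D=\|a^+\|_1+\|a^-\|_1-\|\pi a\|_1\ge0.$$
Since $Px=x$, we have $2x=P(u^++u^-)+\widehat{\pi a}$, and $\hat a=-(z^++z^-)$ on $F$. The first identity gives
\begin{equation}\label{first}
4\|x\|^2+\|z^+\|_H^2+\|z^-\|_H^2+D^2\le2\sum_\pm\bigl(\|u^\pm\|_H^2+\|a^\pm\|_1^2\bigr).
\end{equation}

For $t\in F$, let $\Lambda(t)=\sum_{s\ge t}(|a^+(s)|+|a^-(s)|)$. Call $t\in F$ \emph{cancelling} if $|\hat a(t)|\le\Lambda(t)/2$. Let $G$ be the set of minimal cancelling nodes, and let $F_1$ be the set of all extensions of members of $G$, these members included. The sets $\{s:s\ge t\}$, $t\in G$, are disjoint, and $\pi$ is constant on each. Summing over them first in the computation of $\pi a$, we see that
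$$D\ge\sum_{t\in G}\bigl(\Lambda(t)-|\hat a(t)|\bigr)\ge\frac12\sum_{t\in G}\Lambda(t).$$
Hence $b=a^+1_{F_1}$ satisfies $\|b\|_1\le2D$, and $\|(I-P)\hat b\|\le2\|b\|_1\le4D$.

Let $c=a^+1_{F\setminus F_1}$. Then $\hat c$ vanishes on $F_1$. A node $t\in F\setminus F_1$ is not cancelling, so
$$|\hat c(t)|\le\Lambda(t)\le2|z^+(t)+z^-(t)|.$$
Since $(I-P)y=z^++(I-P)\hat b+(I-P)\hat c$, we obtain
$$\|(I-P)y\|\le3\|z^+\|_H+2\|z^-\|_H+4D\le\sqrt{29}\,\bigl(\|z^+\|_H^2+\|z^-\|_H^2+D^2\bigr)^{1/2}.$$
Insert this in \eqref{first}, take the infimum over the representations, and divide by $4$.
\end{proof}

\begin{corollary}\label{sum}
Let $Y$ be an infinite dimensional $\ell_2$ sum of countably many spaces, each of which is finite dimensional or is one of the $Y_N$. Then $Y$ is separable and reflexive, and $\mu_Y(t)\ge t^2/928$ for $0\le t\le1$.
\end{corollary}

\begin{proof}
Suppose $\|x\pm y_n\|\le1$ and $\sep(y_n)\ge t$, and fix $\xi>0$. Choose a projection $Q$ with $\|x-Qx\|\le\xi$ which is zero on all but finitely many summands, and on each of the others is the identity of a finite dimensional space or some $P_m$. The inequality of Lemma \ref{path} holds in each summand, trivially so where $Q$ is zero or the identity. Summing,
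$$\|Qx\|^2+\tfrac1{116}\|(I-Q)y_n\|^2\le(1+\xi)^2.$$
Because $Q$ has finite rank, $\sup_n\|(I-Q)y_n\|\ge t/2$. Letting $\xi\to0$ gives $\|x\|^2\le1-t^2/464$.
\end{proof}

\section{Quotients}

Let $C_N\subset Y_N$ be the closed subspace of functions which are constant on each block. Define
$$X_N=Y_N/C_N,\qquad X=\Bigl(\bigoplus_{N=1}^\infty X_N\Bigr)_{\ell_2}.$$
The space $X$ is separable and reflexive. Each $P_m$ preserves $C_N$, so it induces a finite rank projection of norm at most $1$ on $X_N$, also denoted by $P_m$.

\begin{proposition}\label{notamuc}
$X$ has no equivalent AMUC norm.
\end{proposition}

\begin{proof}
Fix $N$. For $t\in T$, let $v_t\in B_{X_N}$ be the class of $\hat\delta_t$, where $\delta_t$ is the unit vector of $\ell_1(T)$ at $t$. Split a block $B=B(s,n)$ into sets $B^+,B^-$ of $n$ elements each, and let $y_{s,n}$ be the class of $\frac1{2n}(1_{B^+}-1_{B^-})$. Since $1_B\in C_N$,
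\begin{equation}\label{split}
v_s\pm y_{s,n}=\frac1n\sum_{t\in B^\pm}v_t.
\end{equation}
The functional $y\mapsto\sum_{t\in B^+}y(t)-\sum_{t\in B^-}y(t)$ vanishes on $C_N$, and by \eqref{flow} it has norm at most $\sqrt2$ on $Y_N$. It equals $1$ at $y_{s,n}$ and $0$ at $y_{s,n'}$ for $n'\ne n$. So $\sep\bigl((y_{s,n})_n\bigr)\ge1/2$.

Let $|\cdot|$ be a norm on $X$ with $\|\cdot\|/C\le|\cdot|\le\|\cdot\|$, and put $\delta=\mu_{(X,|\cdot|)}(1/(4C))$. If $s$ has length less than $N$, then Proposition \ref{moduli}$(ii)$ and \eqref{split} give
$$|v_s|+\delta\le\sup\{|v_t|:t\text{ is an immediate successor of }s\}.$$
Iterating, $N\delta\le1$. Since $N$ was arbitrary, $\delta=0$.
\end{proof}

We will embed $X$ by lifting its vectors back to the spaces $Y_N$. A lifting must select a constant on each block. Selecting the representative with mean zero is not good enough, since it adds to the path $\hat\delta_t$ a constant on every block that the path meets. We correct the mean by adding back the contribution of the large coordinates. This turns out to be Lipschitz up to an error as small as we like, provided the finitely many small blocks are set aside.

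\begin{lemma}\label{lift}
For all $N\in\nn$ and $L,\ee>0$, there exist $m\in\nn$ and a map $\phi:X_N\to Y_N$ such that $\phi(0)=0$, the class of $\phi(x)$ is $(I-P_m)x$ for every $x$, and
$$\|\phi(x)-\phi(x')\|\le7\|x-x'\|+\ee\qquad\text{whenever }\|x\|,\|x'\|\le L.$$
\end{lemma}

\begin{proof}
Put $\eta=\ee/N$ and $\theta=\eta/(3N)$, and fix $m\ge6L(N+1)/\theta$. Call a block \emph{large} if it is disjoint from $T^m$. Let $\chi(r)=\operatorname{sgn}(r)\max\{|r|-\theta,0\}$. For $x\in X_N$, let $x^\circ\in H$ be the representative of $x$ which has mean zero on every block. Define
$$\phi(x)=(I-P_m)x^\circ+\sum_{B\text{ large}}\Bigl(\sum_{t\in B}\chi(x^\circ(t))\Bigr)\frac{1_B}{|B|}.$$
Since $|\chi(r)|\le|r|$, this lies in $H$. It is zero for $x=0$, and its class is $(I-P_m)x$. By \eqref{flow}, and because subtracting the mean at most doubles an $\ell_1$ norm,
\begin{equation}\label{blockbound}
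\sum_{t\in B}|x^\circ(t)|\le2\sqrt2\,\|x\|\le3\|x\|\qquad\text{for every block }B.
\end{equation}

Fix $x,x'$ of norm at most $L$, and $\|x-x'\|<\rho\le3L$. Choose a representative $y=u+\hat a$ of $x-x'$ with $\|u\|_H^2+\|a\|_1^2\le\rho^2$. Let $y_B$ be the mean of $y$ on the block $B$. Then $x^\circ-x'^\circ=y-y_B$ on $B$, and so
$$\phi(x)-\phi(x')=(I-P_m)y+\sum_{B\text{ large}}d_B\frac{1_B}{|B|},\qquad d_B=\sum_{t\in B}\bigl(\chi(x^\circ(t))-\chi(x'^\circ(t))-y(t)\bigr).$$
Therefore
\begin{equation}\label{reduce}
\|\phi(x)-\phi(x')\|\le2\rho+\Bigl(\sum_{B\text{ large}}d_B^2\Bigr)^{1/2}.
\end{equation}

Fix a large block $B$. We have $|y_B|\le\frac1{2m}\sum_{t\in B}|y(t)|\le\rho/m\le\theta$. Let $J$ be the set of $t\in B$ at which $|x^\circ(t)|>\theta$ or $|x'^\circ(t)|>\theta$. By \eqref{blockbound}, $|J|\le6L/\theta$. If $t\in B\setminus J$, the corresponding term of $d_B$ is $-y(t)$, and $|y(t)|\le2\theta+|y_B|\le3\theta$. For $t\in J$ we use the function $\kappa(r)=r-\chi(r)$, which is $1$-Lipschitz and bounded by $\theta$. The corresponding term of $d_B$ is $-y_B-\kappa(x^\circ(t))+\kappa(x'^\circ(t))$, and its modulus is at most $2|y_B|+\min\{|y(t)|,3\theta\}$. Hence
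$$|d_B|\le\sum_{t\in B}\min\{|y(t)|,3\theta\}+\frac{6L}{\theta m}\sum_{t\in B}|y(t)|.$$
Let $\Lambda(t)=\sum_{s\ge t}|a(s)|$ for $t\in T$. We have $|y|\le|u|+\Lambda$ and $\|y\|_H\le(N+1)\rho$. By the choice of $m$,
\begin{equation}\label{dB}
\Bigl(\sum_{B\text{ large}}d_B^2\Bigr)^{1/2}\le2\rho+\|\min\{\Lambda,3\theta\}\|_H.
\end{equation}

To estimate the last term, we divide $T\setminus\{\varnothing\}$ into three sets. Recall from \eqref{flow} that $\sum_{t\ne\varnothing}\Lambda(t)\le N\rho$, and note that $\Lambda$ does not increase along extensions.
\begin{enumerate}[(a)]
\item There are at most $N\rho/\eta$ nodes with $\Lambda(t)>\eta$. They contribute at most $3\theta N\rho/\eta=\rho$.
\item The nodes with $\Lambda(t)\le\eta$ whose immediate predecessor $s$ has $\Lambda(s)>\eta$ are pairwise incomparable. By \eqref{flow} they contribute at most $\rho$.
\item The nodes whose immediate predecessor $s$ has $\Lambda(s)\le\eta$ form a union of blocks, on each of which $\sum_{t\in B}\Lambda(t)\le\eta$. They contribute at most $(\eta N\rho)^{1/2}\le\rho+\ee$.
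\end{enumerate}
Thus $\|\min\{\Lambda,3\theta\}\|_H\le3\rho+\ee$. Combine this with \eqref{reduce} and \eqref{dB}, and let $\rho$ decrease to $\|x-x'\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Item $(i)$ is Proposition \ref{notamuc}. For $i\ge0$ and $N\in\nn$, let $m(i,N)$ and $\phi_{i,N}$ be given by Lemma \ref{lift} with $L=2^{i+1}$ and $\ee=2^{-N}$. Put
$$Z_i=\Bigl(\bigoplus_{N=1}^\infty\bigl(P_{m(i,N)}X_N\oplus_2Y_N\bigr)\Bigr)_{\ell_2},\qquad Y=\Bigl(\bigoplus_{i=0}^\infty Z_i\Bigr)_{\ell_2}.$$
By Corollary \ref{sum}, $Y$ is separable, reflexive and $2$-AMUC.

For $x=(x_N)\in X$ with $\|x\|\le2^{i+1}$, let $S_i(x)=\bigl(P_{m(i,N)}x_N,\phi_{i,N}(x_N)\bigr)_{N=1}^\infty$. By Minkowski's inequality, $S_i$ takes values in $Z_i$, and
$$S_i(0)=0,\qquad\|S_i(x)-S_i(x')\|\le8\|x-x'\|+1.$$
In particular, $\|S_i(x)\|\le9\cdot2^{i+1}$. Let $q_i:Z_i\to X$ be the operator which, in each coordinate, adds the first component to the class of the second. Then $\|q_i\|\le\sqrt2$ and $q_iS_i(x)=x$.

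Let $\omega_i:[0,\infty)\to[0,1]$ be constant on $[0,1]$, affine on each interval $[2^j,2^{j+1}]$, $j\ge0$, equal to $1$ at $2^i$, and equal to $0$ at $2^j$ for $j\ne i$. These functions sum to $1$, and at most two of them are nonzero at any point. The function $\omega_i$ is $2^{1-i}$-Lipschitz and vanishes on $[2^{i+1},\infty)$. Define $F=(F_i)_{i\ge0}:X\to Y$ by
$$F_i(x)=\omega_i(\|x\|)S_i(x)\quad\text{if }\|x\|\le2^{i+1},\qquad F_i(x)=0\quad\text{otherwise}.$$

Suppose $\|x\|\le\|x'\|$. If $\|x'\|\le2^{i+1}$, then
\begin{align*}
\|F_i(x)-F_i(x')\|&\le\bigl|\omega_i(\|x\|)-\omega_i(\|x'\|)\bigr|\,\|S_i(x)\|+\|S_i(x)-S_i(x')\|\\
&\le44\|x-x'\|+1.
\end{align*}
If $\|x\|\le2^{i+1}<\|x'\|$, the same bound holds, with only the first summand present. If $\|x\|>2^{i+1}$, the difference is zero. At most four of the differences $F_i(x)-F_i(x')$ are nonzero, and
$$x-x'=\sum_iq_i\bigl(F_i(x)-F_i(x')\bigr).$$
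We conclude that
\begin{equation}\label{coarse}
\tfrac13\|x-x'\|\le\|F(x)-F(x')\|\le88\|x-x'\|+2
\end{equation}
for all $x,x'\in X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main4}]
Suppose a uniformly discrete metric space embeds into $X$ with distortion at most $C$. Scale the embedding so that its image is $1$-separated, and compose with $F$. By \eqref{coarse}, the space embeds into $Y$ with distortion at most $270C$. So every family of uniformly discrete spaces which embeds with bounded distortion into $X$ does so into $Y$ as well, and this proves the second assertion. For $D_k^\omega$, the inequality \eqref{depth} and Corollary \ref{sum} give $k\le928(270C)^2$, whence $C\ge10^{-4}\sqrt k$.
\end{proof}

\begin{rem}\upshape
The order $\sqrt k$ in Corollary \ref{main4} is correct, because $X$ contains $\ell_2$ and the diamonds have the following standard embedding. Send $p\in D^\omega_k$ to the vector with one coordinate equal to $h(p)$ and one further coordinate for each branch of each bundle. The latter is the distance from $p$ to the nearer end of the branch if $p$ lies on it, and zero otherwise. Along an edge only $k+1$ coordinates change, so this map is $\sqrt{k+1}$-Lipschitz. The inequality $d(p,p')\le2\tau+|r-r'|$ from the proof of Lemma \ref{straight} shows that its inverse is $\sqrt5$-Lipschitz. We have not identified the linear property which the graphs $D^\omega_k$ do characterize. By Theorem \ref{known} and Corollary \ref{main4}, not containing them is strictly weaker than having an equivalent AMUC norm.
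\end{rem}

\begin{thebibliography}{99}

\bibitem{BLP} E. Basset, G. Lancien, A. Proch\'azka, \emph{On metric characterizations of tree and fragmentability indices of Banach spaces}, arXiv:2605.28311.

\bibitem{B1} F. Baudier, \emph{Metrical characterization of super-reflexivity and linear type of Banach spaces}, Arch. Math. 89 (2007), 419--429.

\bibitem{B2} F. Baudier, \emph{The Kadets--Werner modification of Bourgain--Rosenthal space is asymptotically midpoint uniformly convex}, arXiv:2609.21283.

\bibitem{BCD} F. Baudier, R. Causey, S. Dilworth, D. Kutzarova, N. L. Randrianarivony, Th. Schlumprecht, S. Zhang, \emph{On the geometry of the countably branching diamond graphs}, J. Funct. Anal. 273 (2017), 3150--3199.

\bibitem{BL} F. Baudier, G. Lancien, \emph{Asymptotic and nonlinear geometries of Banach spaces and their interactions}, Cours Sp\'ecialis\'es 33, Soc. Math. France; arXiv:2512.00817.

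\bibitem{C} R. M. Causey, \emph{Power type asymptotically uniformly smooth and asymptotically uniformly flat norms}, Positivity 22 (2018), 1197--1221; arXiv:1705.05484.

\bibitem{DKRRZ} S. J. Dilworth, D. Kutzarova, N. L. Randrianarivony, J. P. Revalski, N. V. Zhivkov, \emph{Lenses and asymptotic midpoint uniform convexity}, J. Math. Anal. Appl. 436 (2016), 810--821.

\bibitem{E} A. Eskenazis, \emph{Geometric inequalities and advances in the Ribe program}, Ph.D. thesis, Princeton University, 2019.

\bibitem{JS} W. B. Johnson, G. Schechtman, \emph{Diamond graphs and super-reflexivity}, J. Topol. Anal. 1 (2009), 177--189.

\bibitem{K1} N. J. Kalton, \emph{The uniform structure of Banach spaces}, Math. Ann. 354 (2012), 1247--1288.

\bibitem{K2} N. J. Kalton, \emph{Uniform homeomorphisms of Banach spaces and asymptotic structure}, Trans. Amer. Math. Soc. 365 (2013), 1051--1079.

\bibitem{MN} M. Mendel, A. Naor, \emph{Markov convexity and local rigidity of distorted metrics}, J. Eur. Math. Soc. 15 (2013), 287--337.

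\bibitem{O1} OpenAI, \emph{Asymptotic midpoint uniform convexity and unbounded diamond distortion in a reflexive tree space}, preprint, September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, \emph{Midpoint convexity from bounded tree potentials and path costs}, preprint, September 2026, github.com/openai/math.

\bibitem{Os} M. I. Ostrovskii, \emph{Radon--Nikod\'ym property and thick families of geodesics}, J. Math. Anal. Appl. 409 (2014), 906--910.

\bibitem{P} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975), 326--350.

\bibitem{S} A. Swift, \emph{A coding of bundle graphs and their embeddings into Banach spaces}, Mathematika 64 (2018), 847--874.

\end{thebibliography}

\end{document}
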